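\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xh}{\widehat{\x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
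\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\thh}{\widehat{\thb}}
\newcommand{\KG}{K_{\mathrm G}}
\newcommand{\rt}{\widetilde{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\vspace{4pt}}

\title{Gaussian Designs Are Nearly Optimal\\ for Inference in Binary Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately a vector can be recovered from binary measurements when both the estimator and the measurement matrix may be chosen freely. Our main result is a lower bound that holds in every dimension, for every estimator, and for every matrix whose rows are subject to a small random perturbation. In the Signed model with $\delta$ measurements per parameter, the root-mean-square angular error is at least $(\sqrt{6/\pi}-o(1))/\delta\approx1.382/\delta$ as $\delta\to\infty$. An i.i.d.\ Gaussian matrix is known to achieve $1.388/\delta$, so no such design improves on it by more than $0.41\%$. For widely dithered measurements we obtain the same factor at every sampling rate, together with a corresponding bound on the mutual information for general i.i.d.\ priors. The constants remain explicit under label noise. For strong one-sided noise the bound is attained exactly, by a design that is not Gaussian. The main tool is a dimension-free Cram\'er--Rao inequality for discontinuous likelihoods.
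\end{abstract}

\section{Introduction}

\subsection{Motivation}
Recovering an $n$-dimensional vector from $m$ binary measurements is well understood when the measurement vectors are i.i.d.\ Gaussian. In that setting Taheri, Pedarsani and Thrampoulidis \cite{TPT20} computed the limiting error of convex empirical risk minimization and optimized it over the loss. Barbier et al.\ \cite{BKM19} computed the error of the best estimator of any kind.

These results are limits for one random matrix. They leave open how much of the error is due to the binary measurements and how much to the choice of Gaussian vectors. A sparse, orthogonal or algebraic design, or features drawn from some other distribution, could conceivably do several times better.

For smooth links, such as Logistic and Probit, classical theory answers this question when $m/n$ is large. The van Trees inequality \cite{GL95} bounds the error of every design with given row norms through the Fisher information, and the Gaussian design attains the bound to first order. For the Signed model and its noisy versions the likelihood is discontinuous, and this argument gives nothing. The lower bounds available for general matrices count the cells of a hyperplane arrangement, and they miss the Gaussian value by a factor of almost four.

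This paper reduces that factor to $1.0041$ for all designs that are not specified to a precision finer than the estimation error itself. Thus the sharp Gaussian asymptotics describe, almost exactly, a limit of binary measurement as such. Section \ref{sec:form} sets up the problem, Section \ref{sec:over} lists the results, and Section \ref{sec:prior} discusses earlier work.

\vp
\noindent\textbf{Notation.}~We write $\phi$ and $\Phi$ for the standard normal density and distribution function. Throughout, $G\sim\Nn(0,1)$ and $U$ is uniform on $(0,1)$. The Euclidean norm of a vector is $\|\vb\|$, and $\|X\|_k=(\E|X|^k)^{1/k}$ for a scalar random variable. Logarithms are natural. The letter $C$ denotes a constant that may change from line to line. Unless stated otherwise, it depends only on the noise parameters $p_\pm$ introduced next.

\subsection{Problem statement}\label{sec:form}
\noindent\textbf{Model.}~We observe vectors $\ab_i\in\R^n$ and labels $y_i=f(\ab_i^T\x_0)$ for $i\in[m]$. The link $f$ takes values in $\{\pm1\}$, is randomized independently for each $i$, and satisfies
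\begin{equation}\label{eq:link}
\Pro(f(z)=+1)=\begin{cases}p_+,&z>0,\\ p_-,&z\le0,\end{cases}\qquad \beta:=p_+-p_->0 .
\end{equation}
The main examples are the following.

\vp
\noindent$\bullet$~\emph{Signed}: $p_+=1$ and $p_-=0$.

\noindent$\bullet$~\emph{Noisy Signed}: $p_+=1-\eps$ and $p_-=\eps$, where $\eps\in(0,1/2)$.

\noindent$\bullet$~\emph{One-sided noise}: $p_-=0$, so that only a fraction $\beta$ of the positive examples is labeled positive.

\vp
\noindent\textbf{Performance measure.}~The signal $\x_0$ is uniform on the unit sphere of $\R^n$, $n\ge2$. It has $d=n-1$ free parameters, and we put $\delta=m/d$. An estimator $\xh$ is any nonzero function of the data, and its error is the angle $\angle(\xh,\x_0)$. The correlation studied in \cite{TPT20} is the cosine of this angle, and the effective noise there is its tangent. A lower bound on the average error is also a lower bound on the worst-case error over $\x_0$.

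\vp
\noindent\textbf{Model assumptions.}~We allow an arbitrary matrix, in the sense of smoothed analysis \cite{ST04}.

\begin{ass}[Perturbed design]\label{ass:design}
For $i\in[m]$ we have $\ab_i=\bb_i+\tau\g_i$. Here $\bb_1,\dots,\bb_m$ are arbitrary vectors with $\|\bb_i\|\le\sqrt n$, the $\g_i\sim\Nn(0,\Id_n)$ are independent, and $\tau\in(0,1]$.
\end{ass}

Rescaling a row does not change its label. Hence the bound on $\|\bb_i\|$ is only a normalization, and $\tau$ is the relative size of the perturbation. The estimator sees the perturbed rows, so the perturbation is not measurement noise. The $\bb_i$ may be random, with any joint law independent of the signal and the $\g_i$. We assume no independence, isotropy or incoherence. The Gaussian design is the case $\bb_i=0$.

\subsection{Contributions and organization}\label{sec:over}

\noindent$\bullet$~\textbf{Fundamental limits for every design}:~In the Signed model, every design satisfying Assumption \ref{ass:design} and every estimator obey
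\[
\delta^2\,\E\big[\angle(\xh,\x_0)^2\big]\ \ge\ \frac6\pi-\frac{C}{(\tau\delta)^{1/4}}
\]
for all $m$ and $n$. An equally explicit bound holds for every link \eqref{eq:link}. See Section \ref{sec:main}.

\vp
\noindent$\bullet$~\textbf{Near-optimality of Gaussian designs}:~In the Signed model with large $\delta$, the best error over all perturbed designs and all estimators is at least $0.9959$ times the error of the Gaussian design. See Corollary \ref{cor:main}.

\vp
\noindent$\bullet$~\textbf{Thresholds and structured signals}:~If the thresholds are dithered, the matrix need not be perturbed. With wide dither the factor $0.9959$ holds at every sampling rate, and a version for mutual information covers sparse and discrete signals. See Section \ref{sec:thr}.

\vp
\noindent$\bullet$~\textbf{An exactly optimal design}:~For strong one-sided noise, dithered measurement of the coordinates attains our bound. The Gaussian value is about $11\%$ larger, so some gap between the two is unavoidable in general. See Section \ref{sec:cases}.

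\vp
We do not determine the exact optimal constant for the Signed model, only an interval of relative width $0.41\%$ that contains it. Remarks \ref{rem:tau} and \ref{rem:delta} explain why the perturbation and the limit of large $\delta$ appear.

\subsection{Related work}\label{sec:prior}

\noindent\emph{(a)\,Sharp asymptotics and universality.} The Bayes error of the Signed model under Gaussian design was predicted in \cite{OH91} and proved in \cite{BKM19}. Convex estimators are treated in \cite{SC19,TPT20}. Universality theorems such as \cite{MS22} carry formulas of this type over to designs that behave like Gaussian ones, and the formulas can fail for other designs \cite{YLTL26}. We prove a one-sided statement that needs no Gaussian behavior. For linear regression with i.i.d.\ rows, Mourtada \cite{Mou22} showed that the Gaussian design is nearly the most favorable one. His proof rests on the closed form of least squares, which has no counterpart here.

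\vp
\noindent\emph{(b)\,Lower bounds for quantized measurements.} That the error of non-adaptive threshold measurements cannot decay faster than $1/\delta$ is classical \cite{TV96,GVT98,RG01}. Versions for one-bit compressed sensing with arbitrary matrices appear in \cite{JLBB13,ABK17}, and for approximately sparse signals with random matrices in \cite{CMY26}. These bounds identify the order of the error. Combining the number of cells of an arrangement with the rate--distortion bound gives the constant $1/e\approx0.368$, against the Gaussian value $1.388$. Dithering is the standard way to handle non-Gaussian matrices in this literature \cite{DM21}.

\vp
\noindent\emph{(c)\,Non-regular estimation.} Models with discontinuous likelihood have Poisson limit experiments in fixed dimension \cite{IH81}, and extensions of the van Trees inequality to irregular models are given in \cite{TK24}. Our proofs borrow several known ideas. Integration by parts against a local prior is the method of van Trees \cite{GL95}. The resulting identity (Lemma \ref{lem:ibp}) is related to Amari's universal law for the entropic error \cite{Ama93}. The Cauchy--Schwarz step in Lemma \ref{lem:one} is the argument by which the logistic law maximizes cumulative paired entropy at given variance \cite{KMD16}. Theorem \ref{thm:info} uses an interpolation in the style of \cite{KM10}.

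\section{Fundamental limitations for every design}\label{sec:main}

\subsection{Definitions}
\noindent\textbf{Two constants.}~If $\ab^T\x_0$ is negative with probability $q$, then the label is $-1$ with probability $P(q):=1-p_++\beta q$. Define
\begin{equation}\label{eq:K}
L(q):=\beta\log\frac{P(q)}{1-P(q)},\qquad K:=\sqrt{\Var[L(U)]},\qquad \KG:=\E\big[G\,L(\Phi(G))\big].
\end{equation}
Since $P(q)\ge\beta q$ and $1-P(q)\ge\beta(1-q)$,
\begin{equation}\label{eq:Lprime}
0<L'(q)=\frac{\beta^2}{P(q)(1-P(q))}\le\frac1{q(1-q)} .
\end{equation}
The constant $K$ governs our lower bounds, and $\KG$ governs the Gaussian design. Their ratio $\KG/K\le1$ is the correlation between $G$ and $L(\Phi(G))$. By Stein's lemma, $\KG=\int L'(\Phi(z))\phi(z)^2\,dz$. In the Signed model $L(U)$ has the standard logistic law, and
\[
K=\frac{\pi}{\sqrt3}\approx1.8138,\qquad \KG=2\int\frac{\phi(z)^2}{\Phi(z)}\,dz\approx1.8064,\qquad \frac{\KG}{K}\approx0.9959 .
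\]

\vp
\noindent\textbf{The Gaussian benchmark.}~We recall a known result, which is used only for comparison. Let $\x_0\sim\Nn(0,\Id_n/n)$, let the $\ab_i\sim\Nn(0,\Id_n)$ be independent, and let $y_i=f(\ab_i^T\x_0-t_i)$ with known independent thresholds $t_i\sim\Nn(0,\lambda^2)$. As $m,n\to\infty$ with $m/n\to\delta$, Bayes-optimal approximate message passing reaches mean-square error $\sigma^2$ and squared correlation $1-\sigma^2$, where $\sigma$ solves the state evolution equation \cite{Ran11,JM13,BKM19}
\begin{equation}\label{eq:SE}
1-\sigma^2=\delta\,\E\big[L'(\Phi(Z))\,\phi(Z)^2\big],\qquad Z\sim\Nn\Big(0,\frac{1+\lambda^2-\sigma^2}{\sigma^2}\Big).
\end{equation}
As $\delta\to\infty$, the variance of $Z$ must diverge, and \eqref{eq:SE} becomes
\begin{equation}\label{eq:bench}
\frac1\sigma-\sigma=(1+o(1))\,\frac{\KG\,\delta}{\sqrt{2\pi(1+\lambda^2)}} .
\end{equation}
For $\lambda=0$ the labels depend only on the direction of $\x_0$, so this is the model of Section \ref{sec:form}. Its angular error is therefore $(\sqrt{2\pi}/\KG+o(1))/\delta$.

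\subsection{The lower bound}

\begin{thm}[Best achievable performance over all designs]\label{thm:main}
Let Assumption \ref{ass:design} hold. For all $n\ge2$, $m\ge1$ and every estimator $\xh$,
\begin{equation}\label{eq:main}
\delta^2\,\E\big[\angle(\xh,\x_0)^2\big]\ \ge\ \frac{2\pi}{K^2}-\frac{C}{(\tau\delta)^{1/4}} .
\end{equation}
\end{thm}

The proof is in Appendix \ref{app:main}. Taking $\bb_i=0$ and using \eqref{eq:bench} gives a nearly matching upper bound.

\begin{cor}[Near-optimality of the Gaussian design]\label{cor:main}
Fix $\tau\in(0,1]$. Let $\Delta$ be the infimum of $(\E[\angle(\xh,\x_0)^2])^{1/2}$ over all designs satisfying Assumption \ref{ass:design} and all estimators. Then
\[
\frac{\sqrt{2\pi}}{K}\le\liminf_{\delta\to\infty}\,\liminf_{n\to\infty}\ \delta\Delta\ \le\ \limsup_{\delta\to\infty}\,\limsup_{n\to\infty}\ \delta\Delta\le\frac{\sqrt{2\pi}}{\KG}.
\]
In the Signed model the two ends are $\sqrt{6/\pi}\approx1.3820$ and approximately $1.3876$.
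\end{cor}

\begin{remark}[The optimal convex loss]
For the Signed model with Gaussian design, \cite{TPT20} constructs a convex loss whose effective noise $\sigma_{\rm opt}$ is the smallest root of
\[
\frac{\sigma^2(\sigma^2\mathcal I+\mathcal I-1)}{1+\sigma^2(\sigma^2\mathcal I-1)}=\frac1\delta .
\]
Here $\mathcal I$ is the Fisher information of $\sigma G+|S|$, with $S$ an independent standard normal. As $\sigma\to0$ one has $\sigma\mathcal I\to\KG/\sqrt{2\pi}$, so $\delta\sigma_{\rm opt}\to\sqrt{2\pi}/\KG$. This value was derived as the optimum over convex losses for one design. Theorem \ref{thm:main} shows that, for large $\delta$, it is within $0.41\%$ of the optimum over all estimators and all perturbed designs.
\end{remark}

\begin{remark}[Why $\tau\delta\to\infty$]\label{rem:tau}
The error term in \eqref{eq:main} vanishes as soon as $\tau$ is large compared with the estimation error $1/\delta$. A bound that holds for all $n$ needs a condition of this order. Take the Signed model with $n=2$ and $m$ equally spaced lines. If the angles between consecutive lines are $\ell_1,\dots,\ell_m$, then the midpoint of the consistent arc has mean-square error $\sum_j\ell_j^3/(12\pi)$. For $\tau=0$ this gives $\delta^2\E[\angle^2]=\pi^2/12<6/\pi$. The same limit holds when $\tau\delta\to0$, because each line moves by $O(\tau)$ in $L^3$ and sorting the lines does not increase the sum of the cubed displacements.
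\end{remark}

\begin{remark}[Why $\delta$ is large]\label{rem:delta}
For small $\delta$ the Gaussian design is not close to optimal. In the Signed model at $\delta=1$, an orthonormal basis gives limiting squared correlation $2/\pi\approx0.64$, while \eqref{eq:SE} gives about $0.49$. Theorem \ref{thm:main} shows that such gains almost disappear as $\delta$ grows.
\end{remark}

\begin{remark}[Sparse signals]
Restrict the rows to a fixed support of size $k\ge2$ and multiply them by $\sqrt{k/n}$. Theorem \ref{thm:main} then applies with $(n,\tau)$ replaced by $(k,\tau\sqrt{k/n})$. For perturbed designs, this gives the constant $\sqrt{6/\pi}$ in the lower bound of order $k/m$ from \cite{JLBB13,ABK17}.
\end{remark}

\subsection{A Cram\'er--Rao inequality for threshold observations}
Both of our estimation bounds come from the following inequality, proved in Appendix \ref{app:core}.

\begin{propo}\label{propo:core}
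Let $\thb\sim\Nn(0,s^2\Id_d/d)$. Let $(\vb_i,\mu_i)\in\R^d\times\R$, $i\in[m]$, be possibly random and independent of $\thb$. Given all of these, let $t_i\sim\Nn(\mu_i,\tau^2)$ be independent, and let $y_i=f(\vb_i^T\thb-t_i)$. Write $\rho_i$ for the density of $\Nn(\mu_i,\tau^2)$, and set
\[
\eta:=\sqrt{s/\tau},\qquad w_i:=\frac{\|\vb_i\|}{\sqrt d},\qquad \rt_i:=\frac{\tau}{\tau^2+\mu_i^2}.
\]
Let $\thh$ be the posterior mean of $\thb$ given $(\vb_i,\mu_i,t_i,y_i)_{i\in[m]}$, and put $\sigma^2:=\E\|\thh-\thb\|^2+s^2\eta^5$. If $\eta\le1/2$, then
\begin{equation}\label{eq:core}
\frac1\sigma-\frac{\sigma}{s^2}\ \le\ \frac1d\sum_{i=1}^m\E\Big[K\,w_i\,\rho_i(0)+C\eta\,\rt_i\,w_i(1+w_i^9)\Big].
\end{equation}
\end{propo}

The idea is as follows. The posterior mean is a piecewise constant function of $\thb$, so it can follow $\thb$ only by jumping across the measurement hyperplanes. Integration by parts says how large the jumps must be in total. The $i$-th jump depends on the posterior law of $\vb_i^T\thb$ given the other observations. For a general design this law is unknown and need not be Gaussian. However, averaging over the position of the hyperplane turns the jump into a covariance with $L(F(\vb_i^T\thb))$, where $F$ is the posterior distribution function. The variable $F(\vb_i^T\thb)$ is uniform whatever the design. Hence each averaged jump is at most $K$ times a posterior standard deviation, and the posterior cannot be too concentrated.

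\section{On optimal performance with thresholds}\label{sec:thr}
We now let the designer also choose thresholds, and we move the perturbation from the matrix to the thresholds. In this section $d=n$, $\delta=m/n$ and $y_i=f(\ab_i^T\x_0-t_i)$.

\begin{ass}[Dithered design]\label{ass:dither}
The rows $\ab_i$ are arbitrary with $\|\ab_i\|\le\sqrt n$. The thresholds $t_i\sim\Nn(c_i,\tau^2)$ are independent and known, with arbitrary $c_i\in\R$ and $\tau>0$.
\end{ass}

Define the effective sampling rate
\[
r:=\frac{\delta}{\sqrt{2\pi(1+\tau^2)}},
\]
and for $z\ge0$ let $\sigma_\star(z)\in(0,1]$ be the root of $1/\sigma-\sigma=z$. By \eqref{eq:bench}, the Gaussian design with $c_i=0$ reaches root-mean-square error $(1+o(1))\,\sigma_\star(\KG r)$ as $\tau r\to\infty$.

\subsection{Estimation at every sampling rate}

\begin{thm}[All matrices and all thresholds]\label{thm:dither}
Let Assumption \ref{ass:dither} hold and $\x_0\sim\Nn(0,\Id_n/n)$. For all $m,n$ and every estimator,
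\[
\big(\E\|\xh-\x_0\|^2\big)^{1/2}\ \ge\ \Big(1-\frac{C}{(\tau r)^{1/4}}\Big)\,\sigma_\star(Kr).
\]
\end{thm}

For wide dither, $\tau\to\infty$, the rate $r>0$ can be any fixed number, so the theorem covers the whole learning curve. In the Signed model, whatever error any design achieves with $m$ measurements, the Gaussian design achieves with about $1.0041\,m$.

\begin{proof}[Proof of Theorem \ref{thm:dither}]
Put $\eta_0:=(\tau r)^{-1/4}$. We may assume $\eta_0\le1/2$, since otherwise the claim is trivial. Let $s^2:=\min\{1,\tau/r\}$. Then $\eta=\sqrt{s/\tau}$ satisfies
\begin{equation}\label{eq:params}
\eta\le\eta_0,\qquad s^2\eta^5\le\eta_0\min\{1,r^{-2}\},\qquad \omega^2:=1+\tau^2-s^2\ge(1+\tau^2)(1-\eta_0^4).
\end{equation}
Write $\x_0=\ub+\thb$ with independent $\ub\sim\Nn(0,(1-s^2)\Id_n/n)$ and $\thb\sim\Nn(0,s^2\Id_n/n)$. Revealing $\ub$ can only lower the optimal error. We are then in the setting of Proposition \ref{propo:core}, with $\vb_i=\ab_i$, $w_i\le1$ and $\mu_i=c_i-\ab_i^T\ub\sim\Nn(c_i,(1-s^2)w_i^2)$. Gaussian convolution gives
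\[
w_i\,\E[\rho_i(0)]\le\frac{w_i}{\sqrt{2\pi(\tau^2+(1-s^2)w_i^2)}}\le\frac1{\sqrt{2\pi}\,\omega}.
\]
As a function of $\mu_i$, the quantity $\rt_i$ is at most $1/\tau$ and has integral $\pi$. Hence
\[
w_i\,\E[\rt_i]\le C\min\{1/\tau,(1-s^2)^{-1/2}\}\le C/\omega .
\]
Together with \eqref{eq:core} and \eqref{eq:params}, these bounds give
\[
\frac1\sigma-\frac\sigma{s^2}\le(K+C\eta_0)\,r .
\]
We claim that $\sigma\ge\sigma_\star((K+C\eta_0)r)$, after enlarging $C$. This is immediate if $s=1$. It also holds if $\sigma\ge1/(Kr)$, because $\sigma_\star(z)\le1/z$. In the remaining case $\sigma/s^2\le1/(K\tau)=r\eta_0^4/K$, and the claim again follows.

The function $z\sigma_\star(z)=1-\sigma_\star(z)^2$ is increasing, so the claim implies $\sigma\ge(1-C\eta_0)\sigma_\star(Kr)$. Finally, $\sigma_\star(Kr)\ge1/(1+Kr)$ and \eqref{eq:params} show that $s^2\eta^5\le C\eta_0\,\sigma_\star(Kr)^2$. Subtracting this term from $\sigma^2$ proves the theorem.
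\end{proof}

\subsection{Structured signals}
Let $X$ have mean zero, variance one and a finite fourth moment, and let the entries of $\sqrt n\,\x_0$ be i.i.d.\ copies of $X$. This includes sparse and binary signals. Write $I_X(\gamma):=I(X;\sqrt\gamma X+G)$.

\begin{thm}[Information bound]\label{thm:info}
Let Assumption \ref{ass:dither} hold with $\tau\ge1$. For all $m,n$ and $\gamma>0$,
\begin{equation}\label{eq:info}
\frac1n\,I(\x_0;\y\mid t_1,\dots,t_m)\ \le\ I_X(\gamma)+\frac{(Kr)^2}{2\gamma}\,(1+\tau^{-2})+\frac{C\gamma}{\sqrt\tau},
\end{equation}
where $C$ depends only on $\E[X^4]$.
\end{thm}

As $\tau\to\infty$ with $r$ fixed, the best bound tends to $\inf_{\gamma>0}\{I_X(\gamma)+(Kr)^2/(2\gamma)\}$. The replica formula of \cite{BKM19} for the Gaussian design reduces, in the same limit, to this expression with $\KG$ in place of $K$.

\begin{proof}[Proof of Theorem \ref{thm:info}]
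Put $\xi_i:=\ab_i^T\x_0$. For $\alpha\in[0,1]$, reveal each $y_i$ independently with probability $\alpha$. Reveal also $\sqrt{(1-\alpha)\gamma/\delta}\;\xi_i+G_i$ for all $i$, with independent standard normal $G_i$. Let $J(\alpha)$ be the mutual information between $\x_0$ and these observations, given the thresholds. We must bound $J(1)$.

At $\alpha=0$, independence of the coordinates bounds the information by the sum over $j$ of the information about $x_{0,j}$ given all the other coordinates. Since $I_X$ is concave and increasing,
\[
J(0)\le\sum_{j=1}^nI_X\Big(\frac{\gamma}{\delta n}\sum_{i=1}^ma_{ij}^2\Big)\le nI_X(\gamma).
\]
Let $\Dc_i$ consist of all observations except $(t_i,y_i)$, and let $V_i:=\E[\Var(\xi_i\mid\Dc_i)]\le1$. Apply Lemma \ref{lem:loo} with $\zeta=\xi_i$ and $T=\sqrt\tau$. Since $\E[\xi_i^4]\le C$, revealing $(t_i,y_i)$ lowers $V_i$ by at most $C/\sqrt\tau$. The information is affine in the probability of revealing each label. Hence the I-MMSE formula \cite{GSV05} gives
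\begin{equation}\label{eq:Jprime}
J'(\alpha)\le\sum_{i=1}^m\Big[I(\x_0;y_i\mid\Dc_i,t_i)-\frac{\gamma}{2\delta}\Big(V_i-\frac C{\sqrt\tau}\Big)\Big].
\end{equation}
Let $F$ be the distribution function of $\xi_i$ given $\Dc_i$, and let $h$ be the binary entropy. The information term equals $\E[\psi(F(t_i))]$, where
\[
\psi(q):=h(P(q))-q\,h(P(1))-(1-q)\,h(P(0))\ge0 .
\]
We have $\psi''=-L'$ and $\psi(0)=\psi(1)=0$, so $\psi(q)=\Cov(\one\{U>q\},L(U))$. By Fubini's theorem and Cauchy--Schwarz,
\[
\int\psi(F(t))\,dt=\Cov\big(F^{-1}(U),L(U)\big)\le K\sqrt{\Var(\xi_i\mid\Dc_i)} .
\]
The density of $t_i$ is at most $1/(\tau\sqrt{2\pi})$, so the information term is at most $K\sqrt{V_i}/(\tau\sqrt{2\pi})$. Maximizing over $V_i$ in \eqref{eq:Jprime} yields
\[
\frac{J'(\alpha)}n\le\frac{K^2\delta^2}{4\pi\tau^2\gamma}+\frac{C\gamma}{\sqrt\tau}.
\]
Integrating over $\alpha$ gives \eqref{eq:info}.
\end{proof}

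\section{Special cases}\label{sec:cases}

\subsection{Noisy Signed}
Here
\[
L(q)=(1-2\eps)\log\frac{\eps+(1-2\eps)q}{1-\eps-(1-2\eps)q},
\]
and both constants in \eqref{eq:K} are one-dimensional integrals. The ratio $\KG/K$ is $0.9959$ at $\eps=0$. As $\eps\to1/2$, the function $L(q)/(1-2\eps)^2$ tends uniformly to $4q-2$. The ratio then tends to the correlation of $G$ and $\Phi(G)$, which is $\sqrt{3/\pi}\approx0.9772$. So even when the labels are almost pure noise, optimizing the design gains at most $2.3\%$.

\subsection{One-sided noise}
One might expect that our theorems hold with $\KG$ in place of $K$ for all links. The next result shows that Theorem \ref{thm:dither} does not.

\begin{propo}[An exactly optimal design]\label{propo:onesided}
Let $p_-=0$ and $p_+=\beta$. In the setting of Theorem \ref{thm:dither}, let $\delta$ be an integer and $c_i=0$, and use $\sqrt n$ times each standard basis vector as a row $\delta$ times. If $\tau,\delta\to\infty$ with $r$ fixed, there is an estimator with $\E\|\xh-\x_0\|^2\to(\beta r)^{-2}$. Moreover, as $\beta\to0$,
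\[
\frac K\beta\to1,\qquad \frac{\KG}\beta\to\int\frac{\phi(z)^2}{\Phi(z)}\,dz\approx0.9032 .
\]
\end{propo}

When $\beta\to0$ and $\beta r\to\infty$ we have $\sigma_\star(Kr)=(1+o(1))/(\beta r)$. The coordinate design therefore attains the bound of Theorem \ref{thm:dither} and is asymptotically optimal among all dithered designs. The Gaussian benchmark is larger by the factor $1.107$.

\begin{proof}[Proof of Proposition \ref{propo:onesided}]
Fix $j$ and let $X:=\sqrt n\,x_{0,j}\sim\Nn(0,1)$. Let $T$ be the maximum of $-\tau$ and of the thresholds at which this coordinate received the label $+1$. For $|X|\le\tau$ and $0\le z<X+\tau$,
\[
\Pro(X-T>z\mid X)=\Big(1-\beta\big[\Phi(X/\tau)-\Phi((X-z)/\tau)\big]\Big)^{\delta}.
\]
This tends to $\exp(-\beta rz)$ and is at most $\exp(-\beta rz/2)$. When $|X|>\tau$ we have $|X-T|\le2|X|$. So $X-T$ converges, with its first two moments, to an exponential variable of mean $1/(\beta r)$. Estimating $X$ by $T+1/(\beta r)$ proves the first claim.

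For the second, note that $L(q)/\beta+\log\beta+\log(1-q)=\log(1-\beta(1-q))$, which tends to zero uniformly. The variable $-\log(1-U)$ has variance one, and $\E[-G\log(1-\Phi(G))]=\int\phi^2/\Phi$ by Stein's lemma.
\end{proof}

\section{Conclusion}
We proved a lower bound for inference from sign measurements that applies to all estimators and all perturbed designs. At high sampling rates, and at all rates under wide dither, it matches the sharp Gaussian asymptotics to within $0.41\%$. Three questions remain open. We conjecture that $\KG$ is the exact constant for the Signed model; Proposition \ref{propo:onesided} suggests that a proof must use the symmetry of the link. We do not know whether the perturbation can be dropped when $n\to\infty$. Finally, the optimal design without thresholds at a fixed value of $\delta>1$ is not determined here.

\begin{thebibliography}{YLTL26}\small
\bibitem[ABK17]{ABK17} J.~Acharya, A.~Bhattacharyya and P.~Kamath. Improved bounds for universal one-bit compressive sensing. arXiv:1705.00763, 2017.
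\bibitem[Ama93]{Ama93} S.~Amari. A universal theorem on learning curves. \emph{Neural Networks}, 6, 1993.
\bibitem[BKM$^+$19]{BKM19} J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane and L.~Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{Proc. Natl. Acad. Sci.}, 116, 2019.
\bibitem[CMY26]{CMY26} J.~Chen, A.~Mazumdar and M.~Yuan. Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals. arXiv:2607.06750, 2026.
\bibitem[DM21]{DM21} S.~Dirksen and S.~Mendelson. Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. \emph{J. Eur. Math. Soc.}, 23, 2021.
\bibitem[GL95]{GL95} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 1995.
\bibitem[GSV05]{GSV05} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 51, 2005.
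\bibitem[GVT98]{GVT98} V.~K. Goyal, M.~Vetterli and N.~T. Thao. Quantized overcomplete expansions in $\R^N$: analysis, synthesis, and algorithms. \emph{IEEE Trans. Inform. Theory}, 44, 1998.
\bibitem[IH81]{IH81} I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem[JLBB13]{JLBB13} L.~Jacques, J.~N. Laska, P.~T. Boufounos and R.~G. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inform. Theory}, 59, 2013.
\bibitem[JM13]{JM13} A.~Javanmard and A.~Montanari. State evolution for general approximate message passing algorithms, with applications to spatial coupling. \emph{Information and Inference}, 2, 2013.
\bibitem[KM10]{KM10} S.~B. Korada and N.~Macris. Tight bounds on the capacity of binary input random CDMA systems. \emph{IEEE Trans. Inform. Theory}, 56, 2010.
\bibitem[KMD16]{KMD16} I.~Klein, B.~Mangold and M.~Doll. Cumulative paired $\phi$-entropy. \emph{Entropy}, 18, 2016.
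\bibitem[Mou22]{Mou22} J.~Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \emph{Ann. Statist.}, 50, 2022.
\bibitem[MS22]{MS22} A.~Montanari and B.~Saeed. Universality of empirical risk minimization. In \emph{COLT}, 2022.
\bibitem[OH91]{OH91} M.~Opper and D.~Haussler. Generalization performance of Bayes optimal classification algorithm for learning a perceptron. \emph{Phys. Rev. Lett.}, 66, 1991.
\bibitem[Ran11]{Ran11} S.~Rangan. Generalized approximate message passing for estimation with random linear mixing. In \emph{ISIT}, 2011.
\bibitem[RG01]{RG01} S.~Rangan and V.~K. Goyal. Recursive consistent estimation with bounded noise. \emph{IEEE Trans. Inform. Theory}, 47, 2001.
\bibitem[SC19]{SC19} P.~Sur and E.~J. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{Proc. Natl. Acad. Sci.}, 116, 2019.
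\bibitem[ST04]{ST04} D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM}, 51, 2004.
\bibitem[TK24]{TK24} K.~Takatsu and A.~K. Kuchibhotla. Generalized van Trees inequality: local minimax bounds for non-smooth functionals and irregular statistical models. arXiv:2405.06437, 2024.
\bibitem[TPT20]{TPT20} H.~Taheri, R.~Pedarsani and C.~Thrampoulidis. Sharp asymptotics and optimal performance for inference in binary models. arXiv:2002.07284, 2020.
\bibitem[TV96]{TV96} N.~T. Thao and M.~Vetterli. Lower bound on the mean-squared error in oversampled quantization of periodic signals using vector quantization analysis. \emph{IEEE Trans. Inform. Theory}, 42, 1996.
\bibitem[YLTL26]{YLTL26} C.~Yaakoubi, C.~Louart, M.~Tiomoko and Z.~Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146, 2026.
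\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proof of Proposition \ref{propo:core}}\label{app:core}

\subsection{A single observation}
Let $\xi$ and $\zeta$ be real random variables with $\|\zeta\|_4<\infty$, and let $\Dc$ be any collection of observations. Let $t\sim\Nn(\mu,\tau^2)$, with density $\rho$, be independent of $(\xi,\zeta,\Dc)$. Let $y=f(\xi-t)$ with fresh label noise. Define
\[
F(z):=\Pro(\xi\le z\mid\Dc),\qquad c(z):=\Cov(\zeta,\one\{\xi>z\}\mid\Dc),\qquad V:=\E[\Var(\zeta\mid\Dc)].
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
c(z)^2\le\Var(\zeta\mid\Dc)\,F(z)(1-F(z)).
\end{equation}
Given $(\Dc,t)$, the label is $-1$ with probability $P=P(F(t))$, and the covariance of $\zeta$ with $\one\{y=+1\}$ is $\beta c(t)$. Therefore
\begin{equation}\label{eq:jump}
\E[\zeta\mid\Dc,t,y=+1]-\E[\zeta\mid\Dc,t,y=-1]=\frac{\beta\,c(t)}{P(1-P)} .
\end{equation}
When $F(t)\in\{0,1\}$ the label is uninformative, and we read every expression with a factor $c(t)$ as zero.

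\begin{lem}[Average jump]\label{lem:one}
Suppose that $\xi$ has a density $F'$ given $\Dc$. Then
\[
\E\big[F'(t)\,L'(F(t))\,c(t)\big]\le\sqrt V\,\Big(K\rho(0)+4\,\|\rho(\xi)-\rho(0)\|_3\Big).
\]
\end{lem}

\begin{proof}
Condition on $\Dc$. Then $U:=F(\xi)$ is uniform, and $\{\xi>z\}=\{U>F(z)\}$ almost surely. We split $\rho(z)=\rho(0)+(\rho(z)-\rho(0))$ in the integral $\int\rho\,F'\,L'(F)\,c\,dz$.

For the first part, substitute $q=F(z)$:
\[
\int F'\,L'(F)\,c\,dz=\int_0^1L'(q)\,\Cov(\zeta,\one\{U>q\})\,dq=\Cov(\zeta,L(U))\le K\sqrt{\Var(\zeta)} .
\]
Fubini's theorem applies because, by \eqref{eq:Lprime},
\[
\int_0^1L'(q)\,\big|\one\{U>q\}-(1-q)\big|\,dq\le-\log(U(1-U)),
\]
and the right-hand side is square integrable.

By \eqref{eq:Lprime} and \eqref{eq:cs}, the second part is at most
\[
\sqrt{\Var(\zeta)}\ \E\bigg[\frac{|\rho(\xi)-\rho(0)|}{\sqrt{U(1-U)}}\bigg]\le4\sqrt{\Var(\zeta)}\ \big(\E|\rho(\xi)-\rho(0)|^3\big)^{1/3}.
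\]
Here we used H\"older's inequality and $\|(U(1-U))^{-1/2}\|_{3/2}=B(\tfrac14,\tfrac14)^{2/3}<4$. To finish, average over $\Dc$ using the Cauchy--Schwarz and Jensen inequalities.
\end{proof}

\begin{lem}[Leaving one observation out]\label{lem:loo}
For every $T>0$,
\[
V-\E[\Var(\zeta\mid\Dc,t,y)]\ \le\ \frac T\tau\,V+8\,\|\zeta\|_4^2\ \Pro(|\xi|>T)^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:jump} and \eqref{eq:Lprime}, the left-hand side equals $\E[L'(F(t))c(t)^2]$, which is at most
\[
\E\bigg[\frac{c(t)^2}{F(t)(1-F(t))}\bigg].
\]
The event $|t|\le T$ has probability at most $T/\tau$. By \eqref{eq:cs} it contributes at most $(T/\tau)V$.

Now fix $t$ with $|t|>T$. Let $A=\{\xi>t\}$ if $t>0$, and $A=\{\xi\le t\}$ if $t<0$, so that $A\subset\{|\xi|>T\}$. Put $q:=\Pro(A\mid\Dc)$ and $\bar\zeta:=\zeta-\E[\zeta\mid\Dc]$. Then $c(t)^2=\E[\bar\zeta\one_A\mid\Dc]^2$, and
\[
\frac{c(t)^2}{q(1-q)}=\frac{c(t)^2}{q}+\frac{c(t)^2}{1-q}\le\E[\bar\zeta^2\one_A\mid\Dc]+q\,\E[\bar\zeta^2\mid\Dc].
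\]
Each of the two terms has expectation at most $\|\bar\zeta\|_4^2\,\Pro(A)^{1/2}\le4\|\zeta\|_4^2\,\Pro(|\xi|>T)^{1/2}$.
\end{proof}

\subsection{Integration by parts}
We return to the setting of Proposition \ref{propo:core}, first with deterministic $(\vb_i,\mu_i)$. Rows with $\vb_i=0$ carry no information and are discarded. Let $\Dc_i:=(t_j,y_j)_{j\ne i}$ and
\[
\Sig:=\E\big[(\thb-\thh)(\thb-\thh)^T\big].
\]
Fix a symmetric matrix $\M$. Let $F_i$, $c_i$ and $V_i$ be the quantities of the previous subsection for
\[
\Dc=\Dc_i,\qquad \xi=\xi_i:=\vb_i^T\thb,\qquad \zeta=\zeta_i:=\vb_i^T\M\thb .
\]

\begin{lem}\label{lem:ibp}
We have
\[
\tr(\M)-\frac d{s^2}\,\tr(\M\Sig)=\sum_{i=1}^m\E\big[F_i'(t_i)\,L'(F_i(t_i))\,c_i(t_i)\big].
\]
\end{lem}

\begin{proof}
Since $\E[\thh\thb^T]=(s^2/d)\Id_d-\Sig$, the left-hand side equals $(d/s^2)\,\E[\thb^T\M\thh]$.

Fix the thresholds. Almost surely the hyperplanes $H_i=\{\thb:\vb_i^T\thb=t_i\}$ are distinct. Draw independent signs $y_i^+,y_i^-$ with $\Pro(y_i^\pm=+1)=p_\pm$. Realize the label $y_i$ as $y_i^+$ on the positive side of $H_i$ and as $y_i^-$ on the other side. For fixed signs, $\thh=\thh(\y)$ is constant on each cell of the arrangement.

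The prior density $\nu$ satisfies $\nabla\nu(\thb)=-(d/s^2)\,\thb\,\nu(\thb)$. Apply the divergence theorem on each cell and combine the two sides of each facet. This gives
\[
\frac d{s^2}\int\thb^T\M\thh\ \nu\,d\thb=\sum_{i=1}^m\int_{H_i}\vb_i^T\M\Big(\thh(\y_{-i},y_i^+)-\thh(\y_{-i},y_i^-)\Big)\frac{\nu\,dS}{\|\vb_i\|},
\]
where $\y_{-i}$ denotes the other labels and $dS$ is surface measure.

Average the $i$-th integrand over $y_i^\pm$. The result is $\beta\,\vb_i^T\M\big(\thh(\y_{-i},+1)-\thh(\y_{-i},-1)\big)$, which equals $L'(F_i(t_i))\,c_i(t_i)$ by \eqref{eq:jump}. Next average over the remaining signs. Each value of $\y_{-i}$ receives the weight
\[
\int_{H_i}\Pro(\y_{-i}\mid\thb)\,\frac{\nu\,dS}{\|\vb_i\|}=\Pro(\y_{-i})\,F_i'(t_i).
\]
If this weight is positive, then $0<F_i(t_i)<1$, because the hyperplanes are distinct. So both posterior means above are well defined. Finally, average over the thresholds. The proof of Lemma \ref{lem:one} shows that this last integral converges absolutely.
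\end{proof}

\subsection{Completing the proof}
A general design measures some directions better than others. We compensate by choosing
\[
\widetilde\Sig:=\Sig+\frac{s^2\eta^5}{d}\,\Id_d,\qquad \M:=\widetilde\Sig^{-1/2}.
\]
These matrices are deterministic, and $\tr(\widetilde\Sig)=\sigma^2$. Jensen's inequality for the eigenvalues gives $\tr(\M)\ge d^{3/2}/\sigma$ and $\tr(\M\Sig)\le\tr(\widetilde\Sig^{1/2})\le\sqrt d\,\sigma$. Lemmas \ref{lem:ibp} and \ref{lem:one} then yield
\begin{equation}\label{eq:pre}
d^{3/2}\Big(\frac1\sigma-\frac\sigma{s^2}\Big)\le\sum_{i=1}^m\sqrt{V_i}\,\Big(K\rho_i(0)+4\,\|\rho_i(\xi_i)-\rho_i(0)\|_3\Big).
\end{equation}

\noindent\emph{Bounding $V_i$.} Given all the data, the expected posterior variance of $\zeta_i$ is $\vb_i^T\M\Sig\M\vb_i\le\|\vb_i\|^2$. Under the prior, $\zeta_i$ is a centered Gaussian with variance $(s^2/d)\|\M\vb_i\|^2\le\eta^{-5}\|\vb_i\|^2$, and $\xi_i\sim\Nn(0,s^2w_i^2)$. Take $T=\eta\tau=s/\eta$. Markov's inequality gives $\Pro(|\xi_i|>T)\le C(\eta w_i)^{12}$. Lemma \ref{lem:loo} therefore shows that $(1-\eta)V_i\le\|\vb_i\|^2(1+C\eta w_i^6)$. Since $\eta\le1/2$,
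\begin{equation}\label{eq:Vi}
\sqrt{V_i}\le\sqrt d\,w_i\big(1+C\eta(1+w_i^6)\big).
\end{equation}

\noindent\emph{Bounding the density term.} We have $\phi(z)+|\phi'(z)|\le C/(1+z^2)$ and $1+z^2\le2(1+(z-z')^2)(1+z'^2)$. These give
\[
\rho_i(0)\le C\rt_i,\qquad |\rho_i(z)-\rho_i(0)|\le C\rt_i\,\frac{|z|}\tau\Big(1+\frac{z^2}{\tau^2}\Big).
\]
Since $s/\tau=\eta^2$, it follows that
\begin{equation}\label{eq:dens}
\|\rho_i(\xi_i)-\rho_i(0)\|_3\le C\eta^2\,\rt_i\,(w_i+w_i^3).
\end{equation}
Substituting \eqref{eq:Vi} and \eqref{eq:dens} into \eqref{eq:pre} proves \eqref{eq:core} for deterministic $(\vb_i,\mu_i)$.

If they are random, apply this result conditionally on them. The left-hand side of \eqref{eq:core} is a convex function of $\sigma^2$, so Jensen's inequality gives the general case.\qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
Put $s:=\sqrt{\tau/\delta}$. Then
\[
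\eta=\sqrt{s/\tau}=(\tau\delta)^{-1/4},\qquad s^2\eta^5=\frac\eta{\delta^2},\qquad \frac1{\delta^2s^2}=\eta^4 .
\]
We may assume $\eta\le1/4$, since otherwise \eqref{eq:main} is trivial for large $C$.

\subsection{Reduction to threshold observations}
Draw $\ub$ uniformly from the sphere, independently of the design. Given $\ub$, let $\thb$ be a centered Gaussian vector in $\ub^\perp\cong\R^d$ with covariance $s^2\Id_d/d$. By rotational invariance,
\[
\x_0:=\frac{\ub+\thb}{\|\ub+\thb\|}
\]
is uniform on the sphere, so we may use it as the signal. Let $\vb_i$ be the projection of $\ab_i$ onto $\ub^\perp$, and put $t_i:=-\ab_i^T\ub$ and $\mu_i:=-\bb_i^T\ub$. Then $\ab_i^T\x_0$ has the sign of $\vb_i^T\thb-t_i$.

The components of $\g_i$ along $\ub$ and in $\ub^\perp$ are independent. Hence, given $\ub$, $\thb$ and all the $\vb_i$, the $t_i\sim\Nn(\mu_i,\tau^2)$ are independent. We reveal $\ub$ and apply Proposition \ref{propo:core} conditionally on it. By the convexity used at the end of its proof, \eqref{eq:core} still holds after averaging over $\ub$. Here $\thh$ is the posterior mean given $\ub$ and the data.

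\subsection{The average density of hyperplanes}
For any fixed $\ab_i\ne0$, the ratio $|t_i|/\|\vb_i\|$ has the law of $|u_1|/\sqrt{1-u_1^2}$. This law does not depend on the design. By Fatou's lemma,
\[
\E\big[\|\vb_i\|\,\rho_i(0)\big]\le\lim_{z\downarrow0}\frac{\Pro(|t_i|\le z\|\vb_i\|)}{2z}=\frac{\Gamma(\frac{d+1}2)}{\sqrt\pi\,\Gamma(\frac d2)}\le\sqrt{\frac d{2\pi}},
\]
where the limit is the density of $u_1$ at zero. Thus $\E[w_i\rho_i(0)]\le1/\sqrt{2\pi}$.

For the error term, put $b:=\|\bb_i\|/\sqrt n\le1$. If $b>0$, then $\Pro(|\mu_i|\le z)\le Cz/b$ for all $z>0$. As a function of $\mu_i$, the quantity $\rt_i$ is even, decreasing in $|\mu_i|$, bounded by $1/\tau$, and has integral $\pi$. Hence $\E[\rt_i]\le C/(b+\tau)$. Moreover,
\[
w_i\le\bar w_i:=\sqrt2\,\big(b+\tau\|\g_i\|/\sqrt n\big).
\]
The variable $\bar w_i$ is independent of $\rt_i$, and $\E[\bar w_i(1+\bar w_i^9)]\le C(b+\tau)$. It follows that $\E[\rt_iw_i(1+w_i^9)]\le C$.

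Dividing \eqref{eq:core} by $\delta$ now gives
\[
\frac1{\delta\sigma}-\eta^4\,\delta\sigma\le\frac K{\sqrt{2\pi}}+C\eta .
\]
Either $\delta\sigma\ge\sqrt{2\pi}/K$, or the second term on the left is at most $C\eta$. In both cases $\delta^2\sigma^2\ge2\pi/K^2-C\eta$. Since $\delta^2s^2\eta^5=\eta$, we conclude that
\begin{equation}\label{eq:local}
\delta^2\,\E\|\thh-\thb\|^2\ge\frac{2\pi}{K^2}-C\eta .
\end{equation}

\subsection{From the tangent space to the sphere}
Let $\xh$ be any estimator, and put $\alpha:=\delta^{-1/4}\le\eta\le1/4$. Define an estimator of $\thb$ by
\[
\widetilde\thb:=\begin{cases}\xh/(\xh^T\ub)-\ub,&\text{if }\angle(\xh,\ub)\le2\alpha,\\ 0,&\text{otherwise.}\end{cases}
\]
The map $\x\mapsto\x/(\x^T\ub)-\ub$ sends $\x_0$ to $\thb$. On the cap of radius $2\alpha$ around $\ub$, it is Lipschitz with respect to the angle, with constant $\cos^{-2}(2\alpha)$.

Suppose first that $\|\thb\|\le\alpha$, so that $\angle(\x_0,\ub)\le\alpha$. If $\angle(\xh,\ub)\le2\alpha$, then
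\[
\|\widetilde\thb-\thb\|\le\frac{\angle(\xh,\x_0)}{\cos^2(2\alpha)} .
\]
Otherwise $\|\widetilde\thb-\thb\|=\|\thb\|\le\alpha\le\angle(\xh,\x_0)$, so the same bound holds.

If instead $\|\thb\|>\alpha$, then $\|\widetilde\thb-\thb\|\le\tan(2\alpha)+\|\thb\|\le4\|\thb\|$. Since $s\le\alpha^2$,
\[
\E\big[\|\thb\|^2\,\one\{\|\thb\|>\alpha\}\big]\le\frac{\E\|\thb\|^8}{\alpha^6}\le\frac{105\,s^8}{\alpha^6}\le105\,\delta^{-5/2}.
\]
The posterior mean minimizes the mean-square error, so
\[
\E\|\thh-\thb\|^2\le\E\|\widetilde\thb-\thb\|^2\le(1+C\alpha^2)\,\E\big[\angle(\xh,\x_0)^2\big]+C\delta^{-5/2}.
\]
Combining this with \eqref{eq:local} and $\alpha^2=\delta^{-1/2}\le\eta$ proves \eqref{eq:main}.\qed

\end{document}
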